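\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Kb}{\overline K}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}

\begin{document}

\title[Depth, wild degree and distances between conjugates]{Depth, wild degree and distances between conjugates over henselian valued fields}
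\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be separable-algebraic over a henselian valued field $(K,v)$, and let $S_K(a)$ be the set of values $v(a-a')$, where $a'\ne a$ is a conjugate of $a$. We prove that $\#S_K(a)\le \ell(a)+s$, where $\ell(a)$ is the depth of $a$ and $p^s$ is its degree over the absolute ramification field. No assumption is made on the depth, the defect or the rank. This extends and sharpens bounds of Dutta and Novacoski. More precisely, we list the relations between the distances, counted with multiplicity, and the Okutsu invariants of $a$, and we prove that there are no others. This gives the exact range of $\#S_K(a)$.

We also settle, negatively, the two problems on ramification ideals left open by Dutta and Novacoski. In particular, for all $m,r\ge1$ we construct a defectless Galois extension of depth two with $r$ ramification ideals, all of whose generators of depth two satisfy $\#S_K(a)=m$.
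\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(K,v)$ is a henselian field with a non-trivial valuation, extended to an algebraic closure $\Kb$. We write $\G:=v\Kb$, $p$ for the characteristic exponent of the residue field $Kv$, and $K^r$ for the absolute ramification field. For $a\in K^\sep\setminus K$ put
\[ S_K(a):=\{v(a-a')\mid a' \text{ is a $K$-conjugate of } a,\ a'\neq a\},\qquad L:=K(a)\cap K^r, \]
and write $\deg_L(a)=p^s$, with $s=0$ if $p=1$.

If $a$ is tame, then $\#S_K(a)$ equals the depth $\ell(a)$; see \cite{Mor} and \cite[Theorem 4.1]{DN}. Novacoski \cite{Nov1} showed that in general either number can exceed the other. Dutta and Novacoski proved that $\#S_K(a)\le s+1$ when $a$ is pure, that is, of depth one \cite[Theorem 6.3]{DN}. They obtained a bound in higher depth for defectless extensions \cite[Theorem 7.1]{DN} and left the defect case open. Our first aim is to find the exact range of $\#S_K(a)$ for all $a$.

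For $\g\in\G$ let
\[ B(\g):=\{z\in\Kb\mid v(z-a)\ge\g\},\qquad d(\g):=\min\{\deg_K(z)\mid z\in B(\g)\}. \]
The function $d$ takes values $1=d_0<\dots<d_n=\deg_K(a)$ on convex sets $J_0<\dots<J_n$ which partition $\G$, and $n=\ell(a)$. For $\g\in J_i$ and $b\in B(\g)$ of degree $d_i$, put
\[ t_i:=[K(b)\cap K^r:K],\qquad q_i:=\deg_{K^r}(b). \]
These numbers do not depend on $\g$ or $b$ (Section \ref{S:descent}). We call $(J_i,t_i,q_i)_{0\le i\le n}$ the \textbf{Okutsu type} of $a$. Set
\[ \tau:=\#\{i\mid t_{i-1}<t_i\},\qquad \epsilon:=\begin{cases}1&\text{if } q_{n-1}<q_n,\\ 0&\text{otherwise.}\end{cases} \]

\begin{Theorem}[Corollaries \ref{C:bound} and \ref{C:range}]\label{T:I1}
Every $a\in K^\sep\setminus K$ satisfies
\[ \tau+\epsilon\ \le\ \#S_K(a)\ \le\ \tau+s\ \le\ \ell(a)+s. \]
If $p>1$, then every integer from $\tau+\epsilon$ to $\tau+s$ equals $\#S_{K'}(a')$ for some henselian field $K'$ and some $a'$ with the same Okutsu type as $a$.
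\end{Theorem}

In this notation the bound of \cite[Theorem 7.1]{DN} is $\sum_{i=0}^n\max\{1,\log_pq_i\}$. It is never smaller than $n+s$, and it can be as large as $ns+1$. Theorem \ref{T:I1} is a consequence of the following description of the distances themselves.

\begin{Theorem}[Theorems \ref{T:structure} and \ref{T:real}]\label{T:I2}
The Okutsu type of $a$ satisfies {\rm(C1)} and {\rm(C2)} below, and there are unique $\beta_1\le\dots\le\beta_s$ in $\G$ such that, for $\g\in J_i$, the ball $B(\g)$ contains exactly
\[ (t_n/t_i)\cdot p^{\#\{j\,\mid\,\beta_j\ge\g\}} \]
conjugates of $a$. They satisfy {\rm(C3)}.
\begin{itemize}
\item[(C1)] $1=t_0\mid t_1\mid\dots\mid t_n$ and $1=q_0\mid q_1\mid\dots\mid q_n=p^s$, and the products $t_iq_i$ increase strictly.
\item[(C2)] If $t_{i-1}<t_i$, then $J_{i-1}$ has a maximum.
\item[(C3)] If $\beta_j\in J_i$, then $p^j\le q_i$.
\end{itemize}
Conversely, for every prime $p$ and every non-trivial divisible ordered abelian group $\G$, all data satisfying {\rm(C1)--(C3)} occur over some henselian field of characteristic $p$ with value group $\G$.
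\end{Theorem}

The same data occur in mixed characteristic after enlarging $\G$ (Remark \ref{R:mixed}). We do not determine which of them occur in mixed characteristic when both $\G$ and $vp$ are prescribed. Theorem \ref{T:I2} also gives a criterion for $\#S_K(a)=1$ (Corollary \ref{C:one}), which Kuhlmann asked for \cite[Question 1.1]{DN}.

Our second aim concerns the set $\Ram(\mathcal E)$ of ramification ideals of a finite Galois extension $\mathcal E=(\Omega|K,v)$. The depth of $\mathcal E$ is the least depth of a generator. If $\mathcal E$ is purely wild and $a$ is a pure generator, then $\#\Ram(\mathcal E)\le\#S_K(a)$, with equality in the defectless case and in rank one \cite[Theorem 1.6]{DN}. Two problems are posed there. Does equality persist for defect extensions of higher rank? In higher depth, does it hold for some generator of minimal depth, or for all of them \cite[Question 8.13]{DN}? Novacoski has since studied pure extensions and products of pure subgroups further \cite{Nov2,Nov3}, but to our knowledge both problems have remained open.

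\begin{Theorem}[Theorems \ref{T:depth1} and \ref{T:depth2}]\label{T:I3}
Let $p$ be a prime and $m,r\ge1$. In characteristic $p$ there is a purely wild Galois extension $\mathcal E=(\Omega|K,v)$ such that
\[ \#\Ram(\mathcal E)=r\quad\text{and}\quad\#S_K(a)=m\ \text{ for every generator $a$ of minimal depth}. \]
It can be chosen defectless of depth two, with $K$ complete and discretely valued. If $r\le m$, it can also be chosen of depth one, with $K$ of rank two.
\end{Theorem}

So in depth one the inequality of \cite{DN} is the only relation between the two numbers, and in depth two there is no relation at all.

\section{Preliminaries}

For $x,y\in\Kb^\times$ we write $x\sim y$ if $v(x-y)>vx$. The valuation ring of a field $F$ is $\mathcal O_F$. We keep the notation of the introduction.

\subsection{Balls and depth}
Every point of $B(\g)$ is a centre of it. If $z\notin B(\g)$ and $x,y\in B(\g)$, then $x-z\sim y-z$. Factoring into linear terms gives the following.

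\begin{Lemma}\label{L:rv}
If $g\in\Kb[X]$ has no root in $B(\g)$, then $g(x)\sim g(y)$ for all $x,y\in B(\g)$.
\end{Lemma}

The function $d$ is non-decreasing. It equals $1$ for $\g\le va$, and by Krasner's Lemma it equals $\deg_K(a)$ for $\g>\max S_K(a)$. Its values are obtained by starting from $1$ and passing repeatedly to the least degree which allows a better approximation of $a$. They are therefore the degrees of an Okutsu sequence of $a$ (see \cite[Section 1]{NN}), and $n=\ell(a)$. Our indices increase with the degree, whereas those of \cite{DN} decrease.

For $1\le i\le n$ we put $\delta_i:=\max J_{i-1}$ when this maximum exists. By \cite[Theorem 1.2]{AK}, $(K(a)|K,v)$ is defectless if and only if $a$ has a complete distinguished chain, that is, if and only if all the $\delta_i$ exist.

\subsection{Minimal pairs}
For $b\in\Kb$ and $\delta\in\G$, let $v_{b,\delta}(\sum c_j(X-b)^j):=\min\{vc_j+j\delta\}$. Suppose that $b$ has least degree over $K$ in the closed ball of radius $\delta$ around $b$, and let $\varphi$ be its minimal polynomial. By \cite[Theorem 2.1]{APZ}, if $f=\sum f_j\varphi^j$ with $f_j\in K[X]$ and $\deg f_j<\deg\varphi$, then $v_{b,\delta}(f)=\min\{vf_j(b)+jv_{b,\delta}(\varphi)\}$. We need the following standard consequence in Section \ref{S:ram}.

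\begin{Lemma}\label{L:basis}
Suppose that $\delta_i$ exists. Let $\varphi$ be the minimal polynomial of some $b\in B(\delta_i)$ of degree $d_{i-1}$. If $f=\sum f_j\varphi^j\in K[X]$ has degree less than $d_i$, and $\deg f_j<d_{i-1}$, then $vf(a)=\min v(f_j(a)\varphi(a)^j)$.
\end{Lemma}

\begin{proof}
All roots $z$ of $f$ and of $\varphi$ satisfy $v(a-z)\le\delta_i$. Hence $vf(a)=v_{b,\delta_i}(f)$ and $v\varphi(a)=v_{b,\delta_i}(\varphi)$. Moreover, $vf_j(a)=vf_j(b)$ by Lemma \ref{L:rv}.
\end{proof}

\subsection{The ramification group}
Let $G:=\operatorname{Aut}(\Kb|K)=\Gal(K^\sep|K)$ and $P:=\Gal(K^\sep|K^r)$. Then $P$ is a normal pro-$p$ subgroup, and $\s x\sim x$ for all $\s\in P$ and $x\in\Kb^\times$. (For inseparable $x$, raise to a power of $p$.) We write $G_b$ and $P_b$ for the stabilizers of $b\in\Kb$. The field $K(b)\cap K^r$ is the fixed field of $G_bP$ in $K^\sep$. Since $K^r|K$ is Galois,
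\begin{equation}\label{E:deg}
\deg_K(b)=[K(b)\cap K^r:K]\cdot\deg_{K^r}(b),
\end{equation}
and the last factor is a power of $p$. In particular, the $L$-conjugates of $a$ form its $P$-orbit.

If $N|T$ is a finite tame Galois extension of henselian fields, then some $u\in\mathcal O_N$ has trace $1$. Indeed, the inertia field contains an integral element whose trace to $T$ is a unit, and $N$ has degree prime to $p$ over the inertia field.

\section{Tame descent for balls}\label{S:descent}

The set $G(\g):=\{\s\in G\mid v(\s a-a)\ge\g\}$ is the stabilizer of $B(\g)$, so it is an open subgroup of $G$. Let $T(\g)\subseteq K^r$ be the fixed field of $G(\g)P$, and put
\[ t(\g):=[T(\g):K],\qquad q(\g):=\min\{\deg_{K^r}(z)\mid z\in B(\g)\}. \]

\begin{Lemma}\label{L:convex}
Let $f_1,\dots,f_m\in K^r[X]$ be monic of degree $q(\g)$, each with a root in $B(\g)$. Let $u_1,\dots,u_m\in\mathcal O_{K^r}$ have sum $1$. Then $g:=\sum u_if_i$ has a root in $B(\g)$.
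\end{Lemma}

\begin{proof}
Suppose not, and let $c_i\in B(\g)$ be a root of $f_i$. The polynomial $h_i:=g-f_i$ has degree less than $q(\g)$, and $h_i(c_i)=g(c_i)\ne0$. So $h_i$ has no root in $B(\g)$. Lemma \ref{L:rv} gives
\[ h_i(a)\sim h_i(c_i)=g(c_i)\sim g(a), \]
that is, $vf_i(a)>vg(a)$. As this holds for all $i$, it contradicts $g(a)=\sum u_if_i(a)$.
\end{proof}

The assertion on $K(b)\cap K^r$ below is in substance Dutta's lower bound for implicit constant fields (\cite{Dut}, recalled in \cite[Section 2]{DN}). We give a direct proof by the usual averaging argument of tame descent.

\begin{Proposition}\label{P:descent}
We have $d(\g)=t(\g)q(\g)$. Every $b\in B(\g)$ of degree $d(\g)$ satisfies $K(b)\cap K^r=T(\g)$ and $\deg_{K^r}(b)=q(\g)$.
\end{Proposition}

\begin{proof}
Any $b\in B(\g)$ satisfies $G_b\subseteq G(\g)$, hence $T(\g)\subseteq K(b)\cap K^r$. It also satisfies $\deg_{K^r}(b)\ge q(\g)$. By \eqref{E:deg}, it suffices to find an element of $B(\g)$ of degree at most $q(\g)$ over $T:=T(\g)$.

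Take a monic $f\in K^r[X]$ of degree $q(\g)$ with a root in $B(\g)$. Let $N\subseteq K^r$ be a finite Galois extension of $T$ containing its coefficients. As $P$ acts trivially on $N$, every $\s\in\Gal(N|T)$ is induced by an element of $G(\g)$. Thus $\s f$ has a root in $B(\g)$. Take $u\in\mathcal O_N$ of trace $1$. Then $\sum_\s\s(u)\,\s f$ is monic of degree $q(\g)$ and has coefficients in $T$. It has a root in $B(\g)$ by Lemma \ref{L:convex}.
\end{proof}

The functions $t$ and $q$ are non-decreasing and their product is constant on $J_i$. So both are constant on $J_i$, and their values there are the numbers $t_i$ and $q_i$ of the introduction. In particular $t_n=[L:K]$ and $q_n=p^s$.

\section{Estimate of $\#S_K(a)$ in the general case}

The number of $L$-conjugates of $a$ in $B(\g)$ is $[P\cap G(\g):P_a]$. This is a power of $p$. As $\g$ grows it falls from $p^s$ to $1$, and it drops immediately after each element of $S_L(a)$. Hence there are unique $\beta_1\le\dots\le\beta_s$ in $\G$ with
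\begin{equation}\label{E:beta}
[P\cap G(\g):P_a]=p^{\#\{j\,\mid\,\beta_j\ge\g\}}\quad\text{for all }\g\in\G.
\end{equation}
We call them the \textbf{wild distances} of $a$. Note that $S_L(a)=\{\beta_1,\dots,\beta_s\}$.

\begin{Theorem}\label{T:structure}
The Okutsu type and the wild distances of $a$ satisfy {\rm(C1)--(C3)}. For $\g\in J_i$, the ball $B(\g)$ contains exactly $(t_n/t_i)\,p^{\#\{j\mid\beta_j\ge\g\}}$ conjugates of $a$ over $K$. In particular,
\begin{equation}\label{E:S}
S_K(a)=\{\delta_i\mid t_{i-1}<t_i\}\cup\{\beta_1,\dots,\beta_s\}.
\end{equation}
\end{Theorem}

\begin{proof}
The fields $T(\g)$ increase with $\g$, the $q_i$ are non-decreasing powers of $p$, and $t_iq_i=d_i$. This is (C1).

Let $\g_1<\dots<\g_m$ be the elements of $S_K(a)$. The group $G(\g)$, and hence $t(\g)$, is constant on each of the intervals $(-\infty,\g_1]$, $(\g_1,\g_2],\dots,(\g_m,\infty)$. If $t_{i-1}<t_i$, then $J_0\cup\dots\cup J_{i-1}=\{\g\mid t(\g)\le t_{i-1}\}$ is a proper initial segment of $\G$ and a union of such intervals. So it has a maximum, which proves (C2).

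Suppose that $\beta_j\in J_i$, and choose $b\in B(\beta_j)$ with $\deg_{K^r}(b)=q_i$. Let
\[ P':=\{\s\in P\mid v(\s a-a)>\beta_j\}. \]
By \eqref{E:beta}, $[P:P']\ge p^j$. For $\s\in P_b$ we have $\s a-a=\s(a-b)-(a-b)$. This element is zero or has value greater than $v(a-b)\ge\beta_j$. Thus $P_b\subseteq P'$, and $p^j\le[P:P_b]\le q_i$. This proves (C3).

Finally, for $\g\in J_i$ we have
\[ [G:G(\g)]=t_i\,[P:P\cap G(\g)]\quad\text{and}\quad[G:G_a]=t_n\,[P:P_a]. \]
The number of conjugates in $B(\g)$ is $[G(\g):G_a]$, so the formula follows from \eqref{E:beta}. The set $S_K(a)$ consists of the points immediately after which this number drops. Both factors in the formula are non-increasing in $\g$, which gives \eqref{E:S}.
\end{proof}

\begin{Corollary}\label{C:bound}
We have $\tau+\epsilon\le\#S_K(a)\le\tau+s\le\ell(a)+s$. If $a$ is pure, then $\#S_K(a)=\tau+\#S_L(a)$, and the following are equivalent: $\tau=1$; $L\ne K$; $\max v(a-K)$ exists and lies in $S_K(a)$.
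\end{Corollary}

\begin{proof}
The upper bounds follow from \eqref{E:S}. If $\epsilon=1$, then $\beta_s\in J_n$ by (C3), so $\beta_s$ differs from every $\delta_i$. This gives the lower bound. Since $q_0=1$, no $\beta_j$ lies in $J_0$. For $n=1$ the union in \eqref{E:S} is therefore disjoint, and $\delta_1=\max v(a-K)$ if either side exists.
\end{proof}

The pure case recovers \cite[Theorem 6.3]{DN}. Note also that $\tau$ is at most the number of prime factors of $[L:K]$, counted with multiplicity, and at most the number of indices $i$ for which $\delta_i$ exists.

\section{The condition $\#S_K(a)=1$}

Let $f$ be the minimal polynomial of $a$ over $L$, and write $f(a+X)=\sum_i\partial_if(a)X^i$.

\begin{Corollary}\label{C:one}
If $s=0$, then $\#S_K(a)=1$ if and only if $a$ is pure. If $s\ge1$, then $\#S_K(a)=1$ if and only if both of the following hold:
\begin{itemize}
\item[(i)] $(p^s-1)\,v\partial_{p^j}f(a)\ge(p^s-p^j)\,vf'(a)$ for $0<j<s$;
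\item[(ii)] either $L=K$, or $t_{n-1}=1$ and $vf'(a)=(p^s-1)\delta_n$.
\end{itemize}
\end{Corollary}

\begin{proof}
If $s=0$, then $\#S_K(a)=\tau=n$. Let $s\ge1$. By \eqref{E:beta}, the vertices of the Newton polygon of $f(a+X)$ have powers of $p$ as abscissae. So (i) says that this polygon has only one side, that is, $\beta_1=\beta_s$. The common value is then $\beta:=vf'(a)/(p^s-1)$.

Assume (i). If $L=K$, then $S_K(a)=\{\beta\}$. If $L\ne K$, then by \eqref{E:S} we have $\#S_K(a)=1$ if and only if there is a single $i$ with $t_{i-1}<t_i$, and $\delta_i=\beta$. In that case $q_{i-1}=p^s$ by (C3). Neither $t$ nor $q$ can increase after the index $i$, so $i=n$. This is (ii).
\end{proof}

\section{Elements with prescribed distances}

The base field below is a union of power series fields with growing coefficient fields. This device goes back to the classical examples of defect due to F.~K.~Schmidt and Nagata. We use that $\kappa((\pi^\G))$ is henselian for every field $\kappa$, and algebraically closed when $\kappa$ is algebraically closed and $\G$ is divisible.

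\begin{Theorem}\label{T:real}
Let $p$ be a prime and $\G\neq0$ a divisible ordered abelian group, partitioned into non-empty convex sets $J_0<\dots<J_n$ with $n\ge1$. Suppose that positive integers $t_i,q_i$ and elements $\beta_1\le\dots\le\beta_s$ of $\G$ satisfy {\rm(C1)--(C3)}. Then there are a henselian field $K$ of characteristic $p$ with $vK=\G$ and an element $a\in K^\sep$ with Okutsu type $(J_i,t_i,q_i)_i$ and wild distances $\beta_1,\dots,\beta_s$. If $t_n=1$, then $K(a)|K$ can be taken to be Galois.
\end{Theorem}

\begin{proof}
\emph{Step 1: the field.} For $1\le i\le n$ put $m_i:=t_i/t_{i-1}$ and $r_i:=q_i/q_{i-1}$. Choose a strictly increasing cofinal family $(\g_{i\mu})_{\mu<\lambda_i}$ in $J_{i-1}$, where $\lambda_i=1$ if $J_{i-1}$ has a maximum and $\lambda_i$ is a limit ordinal otherwise. In the second case $m_i=1$ by (C2). The polynomial $h_i:=X^{m_i}+X^{m_i-1}$ has degree $m_i$ and non-zero derivative.

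Take indeterminates $x_{i\mu}$ for $\mu<\lambda_i$, and let $\kappa$ be an algebraic closure of the field they generate over $\FF_p$. We work inside $\kappa((\pi^\G))$. For $\nu=(\nu_1,\dots,\nu_n)$ with $\nu_i<\lambda_i$, let $\kappa_\nu$ be the algebraic closure in $\kappa$ of $\FF_p(x_{i\mu}\mid 1\le i\le n,\ \mu<\nu_i)$. Put
\[ k_\nu:=\kappa_\nu\bigl(h_i(x_{i\mu})\mid 1\le i\le n,\ \mu\ge\nu_i\bigr),\qquad K_\nu:=k_\nu((\pi^\G)),\qquad K:=\bigcup_\nu K_\nu. \]
The union is directed, so $K$ is henselian. The displayed generators of $k_\nu$ are algebraically independent over $\kappa_\nu$. Hence
\begin{equation}\label{E:res}
k_\nu\bigl(x_{1\nu_1}^{1/r_1},\dots,x_{i\nu_i}^{1/r_i}\bigr)\big|k_\nu\ \text{ has separable degree $t_i$ and inseparable degree $q_i$}.
\end{equation}
The field $L_i:=K(x_{10},\dots,x_{i0})$ is unramified of degree $t_i$ over $K$. We put $L_0:=K$.

\smallskip
\emph{Step 2: additive polynomials.} Choose $\FF_p$-linearly independent $c_1,\dots,c_s\in\Fb$. Let $W_i$ be the $\FF_p$-span of the elements $c_j\pi^{\beta_j}$ with $p^j\le q_i$. The value of a linear combination of these elements is the least $\beta_j$ occurring in it. Put
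\[ \Phi_i:=\prod_{w\in W_i}(X-w),\qquad\psi_i(\g):=\sum_{w\in W_i}\min\{\g,vw\}=v_{0,\g}(\Phi_i). \]
Then $\Phi_0=X$ and $\Phi_i=A_i\circ\Phi_{i-1}$. Here $A_i$ is the monic additive polynomial of degree $r_i$ with set of roots $\Phi_{i-1}(W_i)$, and its coefficients lie in $\Fb((\pi^\G))$. The function $\psi_i$ is strictly increasing, and we have:
\begin{itemize}
\item[(a)] $v\Phi_i(z)\ge\psi_i(vz)$. If $vy\ge\psi_i(\g)$, then $\Phi_i(e)=y$ for some $e$ with $ve\ge\g$.
\item[(b)] If $\g\in J_{i-1}$, then $\psi_i(\g)=r_i\psi_{i-1}(\g)$, and all roots of $A_i$ have value greater than $\psi_{i-1}(\g)$.
\end{itemize}
Assertion (a) is read off from the Newton polygon of $\Phi_i-y$. For (b), condition (C3) gives $W_i=W_{i-1}\oplus W'$, where all elements of $W'$ have value greater than $\g$. This yields the formula for $\psi_i(\g)$. The roots of $A_i$ are the $\Phi_{i-1}(w')$ with $w'\in W'$, and (a) applies to them.

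\smallskip
\emph{Step 3: the element.} Put
\[ \eta_i:=\sum_{\mu<\lambda_i}x_{i\mu}\pi^{\psi_i(\g_{i\mu})}, \]
and let $\eta_i^{<\mu}$ be the sum of the terms of index less than $\mu$. If $\lambda_i>1$, then $\eta_i$ lies in every $K_\nu$, because $m_i=1$. In all cases $\eta_i\in K_\nu(x_{i0})$.

By (a), choose $e_i$ with $\Phi_i(e_i)=\eta_i$ and $ve_i\ge\g_{i0}$. Put $a_0:=0$, $a_i:=e_1+\dots+e_i$ and $a:=a_n$. Then $v(a-a_i)>J_{i-1}$ for $i\ge1$. The separable polynomials $\varphi_i(X):=\Phi_i(X-a_i)$ satisfy
\[ \varphi_0=X,\qquad\varphi_i=A_i(\varphi_{i-1})-\eta_i. \]
So $\varphi_i\in L_i[X]$ has degree $q_i$. Since $\varphi_n(a)=0$, the element $a$ is separable over $K$.

\smallskip
\emph{Step 4: $d(\g)\le t_iq_i$ for $\g\in J_i$.} For $i=n$, use $a$ itself. Otherwise put $j:=i+1$ and choose $\nu$ with $\g_{j\nu_j}\ge\g$. By (a) there is $e$ with $ve\ge\g$ and $\Phi_j(e)=\eta_j-\eta_j^{<\nu_j}$. Then $z:=a_j-e$ lies in $B(\g)$, and
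\[ A_j(\varphi_i(z))=\varphi_j(z)+\eta_j=\eta_j^{<\nu_j}. \]
The polynomial $A_j-\eta_j^{<\nu_j}$ has its coefficients in $\kappa_\nu((\pi^\G))$, which is an algebraically closed subfield of $K$. Hence $\varphi_i(z)\in K$, and $z$ has degree at most $q_i$ over $L_i$.

\smallskip
\emph{Step 5: lower bounds.} Let $\g\in J_i$ and $z\in B(\g)$. Choose $\nu$ such that $K_\nu$ contains the coefficients of the minimal polynomial of $z$ over $K$, and put $E:=K_\nu(z)$. We show by induction on $j$ that
\begin{equation}\label{E:claim}
x_{j0}\in E\quad\text{and}\quad x_{j\nu_j}^{1/r_j}\in Ev\qquad(1\le j\le i).
\end{equation}
By the induction hypothesis, $\varphi_{j-1}\in E[X]$. Put $\g':=\g_{j\nu_j}$ and $\rho:=\psi_{j-1}(\g')$. Since $v(z-a_j)>\g'$, assertions (a) and (b) give $v\varphi_j(z)>\psi_j(\g')=r_j\rho$. Choose $y\in\kappa_\nu((\pi^\G))$ with $A_j(y)=\eta_j^{<\nu_j}$. Then $Y:=\varphi_{j-1}(z)-y$ lies in $E$, and
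\[ A_j(Y)=\varphi_j(z)+\eta_j-\eta_j^{<\nu_j}\sim x_{j\nu_j}\pi^{r_j\rho}. \]
By (b), the monic polynomial $\pi^{-r_j\rho}A_j(\pi^\rho X)$ has integral coefficients and reduction $X^{r_j}$. Hence $\pi^{-\rho}Y$ is a unit with residue $x_{j\nu_j}^{1/r_j}$.

If $\lambda_j>1$, then $x_{j0}\in K_\nu$. If $\lambda_j=1$, then $\nu_j=0$, so $x_{j0}\in Ev$. By Hensel's Lemma, the minimal polynomial of $x_{j0}$ over $k_\nu$, which is separable, has a root in $E$ with residue $x_{j0}$. All its roots lie in $\kappa$, so this root is $x_{j0}$. This proves \eqref{E:claim}.

From \eqref{E:res} and \eqref{E:claim} we get $\deg_K(z)\ge t_iq_i$ and $L_i\subseteq K(z)$. Next, $vK$ is divisible, so $K^r$ is unramified over $K$ and is contained in $K':=\bigcup_\nu k_\nu^\sep((\pi^\G))$. The proof of \eqref{E:claim} applies unchanged with $k_\nu^\sep$ in place of $k_\nu$. It gives $\deg_{K^r}(z)\ge\deg_{K'}(z)\ge q_i$.

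\smallskip
\emph{Conclusion.} By Steps 4 and 5, $d(\g)=t_iq_i$ on $J_i$. By \eqref{E:deg}, every $z\in B(\g)$ of this degree has $K(z)\cap K^r=L_i$ and $\deg_{K^r}(z)=q_i$. So $a$ has the required Okutsu type. In particular $L=L_n$, and $\varphi_n$ is the minimal polynomial of $a$ over $L$. Its set of roots is $a+W_n$, so the wild distances are $\beta_1,\dots,\beta_s$. As $W_n\subseteq K$, the extension $K(a)|L$ is Galois.
\end{proof}

\begin{Corollary}\label{C:range}
Let $p$ be a prime, and fix data $(J_i,t_i,q_i)_i$ as above satisfying {\rm(C1)} and {\rm(C2)}. The values of $\#S_K(a)$, over all henselian fields $K$ and all $a$ of this Okutsu type, are exactly the integers from $\tau+\epsilon$ to $\tau+s$.
\end{Corollary}

\begin{proof}
By Corollary \ref{C:bound} no other value occurs. The case $s=0$ is immediate from Theorem \ref{T:real}, so let $s\ge1$. Condition (C3) holds whenever all the $\beta_j$ lie in the infinite set $J_n$. By \eqref{E:S}, such choices give the values $\tau+1,\dots,\tau+s$. If $\epsilon=0$, then $q_{n-1}=p^s$ and $t_{n-1}<t_n$. The choice $\beta_1=\dots=\beta_s=\delta_n$ then satisfies (C3) and gives the value $\tau$.
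\end{proof}

\begin{Remark}\label{R:mixed}
These examples lift to mixed characteristic. Take a complete discretely valued field $(\widetilde K,w)$ of characteristic $0$ with residue field $K$, and compose $w$ with $v$. Let $\tilde a$ be a lift of $a$ to the $w$-unramified extension with residue field $K(a)$. Now $\G$ is a convex subgroup of the new value group.

For $\g\in\G$, the $w$-residue map sends the ball around $\tilde a$ onto $B(\g)$. It does not increase degrees, and every element has a lift of the same degree. So $d(\g)$ is unchanged. The absolute Galois group of $\widetilde K$ maps onto $G$, its ramification group maps onto $P$, and the stabilizer of the ball is the preimage of $G(\g)$. So $t(\g)$ is unchanged too. The conjugates of $\tilde a$ reduce bijectively to those of $a$, with the same distances. Thus all the data are preserved, except that $J_0$ and $J_n$ are enlarged.
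\end{Remark}

\section{Ramification ideals and the set $S_K(a)$}\label{S:ram}

Let $\mathcal E=(\Omega|K,v)$ be a finite Galois extension which is purely wild, that is, $\Omega\cap K^r=K$. For $\s\in\Gal(\Omega|K)$, let $\mathcal I_\s$ be the ideal of $\mathcal O_\Omega$ generated by the elements $\s z/z-1$ with $z\in\Omega^\times$. The ramification ideals are the sums $\sum_{\s\in H}\mathcal I_\s$ over the non-trivial subgroups $H$. The ideals of $\mathcal O_\Omega$ are totally ordered, and $\mathcal I_{\s^j}\subseteq\mathcal I_\s$ by \cite[Lemma 8.7]{DN}. Hence
\[ \Ram(\mathcal E)=\{\mathcal I_\s\mid\s\ne\mathrm{id}\}. \]

\subsection{Depth one defect extensions}
If $b$ is a pure generator of $\mathcal E$, then
\begin{equation}\label{E:pure}
\mathcal I_\s=\Bigl(\frac{\s b-b}{b-c}\ \Bigm|\ c\in K\Bigr).
\end{equation}
This is \cite[Lemma 8.8 and Theorem 8.14]{DN}, in the form given in \cite{Nov2}.

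\begin{Theorem}\label{T:depth1}
Let $p$ be a prime and $1\le r\le m$. There is a purely wild Galois defect extension $\mathcal E$ of depth one, over a henselian field $K$ of characteristic $p$ and rank two, such that $\#\Ram(\mathcal E)=r$ and $\#S_K(b)=m$ for every pure generator $b$.
\end{Theorem}

\begin{proof}
Order $\G=\QQ\times\QQ$ lexicographically, and write $w(x)$ for the first coordinate of $vx$. Apply Theorem \ref{T:real} with $n=1$, $t_1=1$, $q_1=p^m$ and $J_0=\QQ_{<0}\times\QQ$. Choose $\beta_1<\dots<\beta_m$ so that their first coordinates lie in $[1,2)$ and take exactly $r$ values. We obtain a pure generator $a$ of a purely wild Galois extension $\Omega|K$ with $\#S_K(a)=m$. The extension has defect because $J_0$ has no maximum. As $v(a-K)$ is cofinal in $J_0$, formula \eqref{E:pure} gives
\[ \mathcal I_\s=\{x\in\Omega\mid w(x)>w(\s a-a)\}\qquad(\s\ne\mathrm{id}). \]
So $\#\Ram(\mathcal E)=r$.

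Let $b=f(a)$ be any pure generator, with $f\in K[X]$ and $\deg f<p^m$. Fix $\s\ne\mathrm{id}$ and put $\lambda:=\s a-a$. The ideal $\mathcal I_\s$ contains elements $x$ with $w(x)<2$. By \eqref{E:pure}, there is $c\in K$ with $w\bigl((\s b-b)/(b-c)\bigr)<2$. Every root $z$ of $f-c$ has degree less than $p^m$, so $v(a-z)\in J_0$ and $w(\lambda/(a-z))>1$. Taking the product over these roots, with multiplicity, we get
\[ \frac{\s b-b}{b-c}=\prod_z\Bigl(1+\frac{\lambda}{a-z}\Bigr)-1=\frac{f'(a)\lambda}{b-c}+R,\qquad w(R)>2. \]
Therefore $v(\s b-b)=vf'(a)+v(\s a-a)$, and $S_K(b)$ is a translate of $S_K(a)$.
\end{proof}

\subsection{Depth two defectless extensions}
Here we must control all generators of depth two at once. The idea is that such a generator forces an identity between additive polynomials. We choose the extension so that this identity can hold only if the generator is close, to first order, to a function of one fixed element.

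\begin{Theorem}\label{T:depth2}
Let $p$ be a prime, $m,r\ge1$, $k:=\Fb(x_1,x_2)$ and $K:=k((\pi))$. There is a defectless purely wild Galois extension $\mathcal E=(\Omega|K,v)$ of depth two such that $\#\Ram(\mathcal E)=r$ and $\#S_K(a)=m$ for every generator $a$ of depth two.
\end{Theorem}

\begin{proof}
Put $F:=\Fb((\pi))$, $h:=\max\{m,r\}$ and $q:=p^{2h}$. We call a polynomial \emph{even} if it involves only monomials $X^{p^{2i}}$.

\smallskip
\emph{Step 1: two additive polynomials.} Choose $3h$ elements $c_j,c_j',c_j''\in\Fb$ ($1\le j\le h$) which are linearly independent over $\FF_{p^2}$. Put
\[ e_j:=c_j'\pi^{-\min\{j,m-1\}},\qquad e_j':=c_j''\pi^{\min\{j,r-1\}}. \]
Consider the $\FF_{p^2}$-spans
\[ V_0:=\langle c_j,e_j\rangle_j,\qquad U:=\langle c_j,e_j'\rangle_j,\qquad W:=\langle e_j-e_j'\rangle_j. \]
The valuation takes exactly $m$ values on $V_0\setminus\{0\}$ and exactly $r$ values on $U\setminus\{0\}$. The polynomials $\Phi:=\prod_{w\in W}(X-w)$ and $\Psi_0:=\prod_{\lambda\in V_0}(X-\lambda)$ are even, of degrees $q$ and $q^2$.

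For $x\in U$ and $0\neq w\in W$ we have $v(x-w)=vw$, since $ve_j\le0\le ve_j'$ and the coefficients are independent. So $v\Phi(x)-vx$ is constant on $U\setminus\{0\}$. The linear bijection $V_0\to U$ which fixes $c_j$ and sends $e_j$ to $e_j'$ preserves $\Phi$. Hence $v\Phi$ takes exactly $r$ values on $V_0\setminus\{0\}$, all of them finite.

Now let
\[ \Psi:=\Psi_0+\theta X^p,\qquad\theta\in F^\times. \]
If $v\theta$ is large, then by Hensel's Lemma $\Psi$ has $q^2$ distinct roots in $F$, as close as we wish to those of $\Psi_0$. We fix $\theta$ so that the group $V$ of these roots satisfies
\begin{equation}\label{E:V}
\#\{v\lambda\mid0\ne\lambda\in V\}=m,\qquad\#\{v\Phi(\lambda)\mid0\ne\lambda\in V\}=r,
\end{equation}
with all these values finite. Fix an integer $N\ge0$ such that $N+v\lambda\ge v\Phi(\lambda)$ for all non-zero $\lambda\in V$. Division of additive polynomials gives $\Psi=A\circ\Phi+D$, where $A,D\in F[X]$ are additive, $A$ is monic of degree $q$, and $\deg D<q$.

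\smallskip
\emph{Step 2: the extension.} For a large integer $M$, put $\eta_1:=x_1\pi^{-q(M+N)}$ and $\eta_2:=x_2\pi^{-qM}$. Define $y$ and $y'$ by
\[ \Psi(y)=A(\eta_1)+\eta_2,\qquad y':=\Phi(y)-\eta_1, \]
so that $A(y')=\eta_2-D(y)$. For large $M$ we have $y^{q^2}\sim\eta_1^q$. Then $vD(y)\ge-(q/p)M-O(1)>v\eta_2$, and so $y'^q\sim\eta_2$. Thus $z_1:=\pi^{M+N}y$ and $z_2:=\pi^My'$ are units with residues $\xi_i:=x_i^{1/q}$.

It follows that $\Omega=\Omega_M:=K(y)$ has degree $q^2$, value group $\ZZ$ and residue field $\Fb(\xi_1,\xi_2)$, and that $\mathcal O_\Omega=\mathcal O_K[z_1,z_2]$. The extension is defectless and purely wild. It is Galois, with automorphisms $\s_\lambda\colon y\mapsto y+\lambda$ for $\lambda\in V$, and
\begin{equation}\label{E:action}
\s_\lambda z_1=z_1+\pi^{M+N}\lambda,\qquad\s_\lambda z_2=z_2+\pi^M\Phi(\lambda).
\end{equation}
As $\Omega^\times=K^\times\mathcal O_\Omega^\times$, the ideal $\mathcal I_{\s_\lambda}$ is generated by these two increments. By the choice of $N$ it equals $(\pi^M\Phi(\lambda))$. So $\#\Ram(\mathcal E)=r$ by \eqref{E:V}.

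\smallskip
\emph{Step 3: generators of small depth.} We first show that $\ell(y)\le2$. Consider the balls $B(\g)$ around $y$. For $\g\le vy$ we have $d(\g)=1$. Let $\g>vy$. Every $z\in B(\g)$ has $\xi_1\in K(z)v$, so $d(\g)\ge q$. If $\Phi-\eta_1$ has a root in $B(\g)$, then $d(\g)=q$. Otherwise $\Phi(z)-\eta_1\sim y'$ by Lemma \ref{L:rv}, so that also $\xi_2\in K(z)v$ and $d(\g)=q^2$. Thus $d$ takes at most three values.

Now let $a$ be any generator of depth at most two. All the $\delta_i$ exist because $\mathcal E$ is defectless. An affine substitution over $K$ changes neither $\ell(a)$ nor $\#S_K(a)$, so we may assume that $va=\delta_1=0$. We call such an $a$ \emph{normalized}.

By Lemma \ref{L:basis}, the residues of $a^i$ ($i<d_1$) are linearly independent over $k$. Every element of $\Omega v$ has degree at most $q$ over $k$, so $d_1\le q$. Hence $\ell(a)=2$, and $\mathcal E$ has depth two. Apply Lemma \ref{L:basis} with $i=2$, and multiply $\varphi$ by a power of $\pi$. We obtain $g\in K[X]$ of degree $d_1$ such that $g(a)$ is a unit and the residues of
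\[ a^ig(a)^j\qquad(i<d_1,\ j<q^2/d_1) \]
form a $k$-basis of $\Omega v$. This forces $q^2/d_1\le q$, so $\deg g=d_1=q$.

Write $a=H_1(z_1,z_2)$ and $g(a)=H_2(z_1,z_2)$ with $H_i\in\mathcal O_K[Z_1,Z_2]$. Put $f_{ij}:=(\partial H_i/\partial Z_j)(z_1,z_2)$. The $k$-derivations $\partial/\partial\xi_1$ and $\partial/\partial\xi_2$ of $\Omega v$ are linearly independent, and the residues of $a$ and $g(a)$ generate $\Omega v$ over $k$. Therefore $\det(f_{ij})$ is a unit. Put
\[ \Theta_i:=f_{i1}\pi^NX+f_{i2}\Phi(X)\qquad(i=1,2). \]
By \eqref{E:action} and Taylor's formula, there is a constant $C$, independent of $M$ and $a$, such that for all $\lambda\in V$
\begin{equation}\label{E:taylor}
\frac{\s_\lambda a-a}{\pi^M}\equiv\Theta_1(\lambda),\qquad\frac{\s_\lambda g(a)-g(a)}{\pi^M}\equiv\Theta_2(\lambda)\pmod{\pi^{M-C}\mathcal O_\Omega}.
\end{equation}

\smallskip
\emph{Step 4: rigidity.} Let $C'\ge0$ be the maximum of $N+v\lambda-v\Phi(\lambda)$ over the non-zero $\lambda\in V$. We claim that, for all large $M$, every normalized generator of depth two of $\Omega_M$ has $vf_{12}>C'$.

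Suppose not, and choose a counterexample for each $M$ in an infinite set. Form the ultraproduct of the fields $\Omega_M$ with respect to a non-principal ultrafilter on this set. The elements whose value is bounded below by an ordinary integer form a valuation ring $\mathcal V$. Its residue field $\kappa$ contains $F$, and $\pi^{M-C}$ has residue zero. We denote residues in $\kappa$ by bars. Then $\bar f_{12}\ne0$ and $\det(\bar f_{ij})\ne0$.

The polynomial $\overline\Theta_1\in\kappa[X]$ is even of degree $q>p$. On division by it, an even polynomial leaves an even remainder. Hence:
\begin{itemize}
\item[(i)] the remainder of $\Psi$ modulo $\overline\Theta_1$ has coefficient $\theta\ne0$ at $X^p$;
\item[(ii)] the remainder of $\overline\Theta_2$ modulo $\overline\Theta_1$ is $cX$, where $c=-\pi^N\det(\bar f_{ij})/\bar f_{12}\ne0$.
\end{itemize}
By (i), $\overline\Theta_1$ does not divide $\Psi$, so it has fewer than $q$ roots in $V$. Since it is additive, it takes more than $q$ values on $V$.

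Consider the polynomial
\[ R(Y):=\pi^{-M}\bigl(g(a+\pi^MY)-g(a)\bigr) \]
over the ultraproduct. It has degree $q$, and $R(0)=0$. It maps $\pi^{-M}(\s_\lambda a-a)$ to $\pi^{-M}(\s_\lambda g(a)-g(a))$. By \eqref{E:taylor}, it therefore takes values in $\mathcal V$ at $q+1$ points of $\mathcal V$ with distinct residues. Lagrange interpolation shows that $R\in\mathcal V[Y]$.

By \eqref{E:taylor} again, $\overline R\circ\overline\Theta_1-\overline\Theta_2$ vanishes on $V$. Its degree is at most $q^2=\#V$, so
\[ \overline R\circ\overline\Theta_1-\overline\Theta_2=c'\Psi\quad\text{for some }c'\in\kappa. \]
Take remainders modulo $\overline\Theta_1$. By (ii) and $\overline R(0)=0$, the left side gives $-cX$. By (i), comparing the coefficients of $X^p$ gives $c'=0$. Then $c=0$, a contradiction. This proves the claim.

\smallskip
\emph{Conclusion.} Fix $M$ large enough for the claim and such that $M-C>N+v\lambda$ for all non-zero $\lambda\in V$. Let $a$ be a normalized generator of depth two. Since $vf_{12}>C'\ge0$ and $\det(f_{ij})$ is a unit, $f_{11}$ is a unit. Hence $v\Theta_1(\lambda)=N+v\lambda$, and \eqref{E:taylor} gives $v(\s_\lambda a-a)=M+N+v\lambda$ for all non-zero $\lambda\in V$. By \eqref{E:V}, $\#S_K(a)=m$.
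\end{proof}

\section{Some examples}

The bound $\ell(a)+s$ is attained already over $\QQ_p$, for every depth and every $s$.

\begin{Example}
Let $p$ be odd, $K=\QQ_p$ and $vp=1$. Let $a_1$ be a primitive root of unity of order $p^{s+1}$. Since $a_1-1$ is a uniformizer of a totally ramified extension, $a_1$ is pure. Its degree over $K^r$ is $p^s$, and
\[ S_K(a_1)=\{p^{-j}(p-1)^{-1}\mid0\le j\le s\}. \]
Given $a_i$, choose an integer $N>\max S_K(a_i)$ and a prime $l\nmid\deg_K(a_i)$. Let $c$ be a unit of the unramified extension of degree $l$ whose residue generates $\FF_{p^l}$. Put $a_{i+1}:=a_i+p^Nc$. Then $\deg_K(a_{i+1})=l\deg_K(a_i)$ and $S_K(a_{i+1})=S_K(a_i)\cup\{N\}$, and the degree over $K^r$ is unchanged.

The functions $d$ of $a_i$ and $a_{i+1}$ agree for $\g\le N$. For $\g>N$, the second equals $\deg_K(a_{i+1})$ by Krasner's Lemma. By induction, $\ell(a_n)=n$ and $\#S_K(a_n)=n+s$.
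\end{Example}

In mixed characteristic the equality $\#\Ram(\mathcal E)=\#S_K(a)$ can fail for all generators, whatever their depth.

\begin{Example}
Let $\zeta$ be a primitive $p$-th root of unity and $n\ge2$. Equip
\[ K:=\QQ_p(\zeta)((X_1))\cdots((X_n)) \]
with its natural valuation of rank $n+1$, and let $\Omega:=K(X_1^{1/p},\dots,X_n^{1/p})$. This extension is defectless, purely wild and Galois, with $\Omega v=\FF_p$. The monomials in the $X_i^{1/p}$ with exponents less than $p$ form a basis whose values are distinct modulo $vK$. Each automorphism multiplies them by powers of $\zeta$. Hence $\mathcal I_\s=(\zeta-1)$ for all $\s\ne\mathrm{id}$, and $\#\Ram(\mathcal E)=1$.

Let $a$ be any generator and $\g\in S_K(a)$. Choose $\varpi\in\Omega$ of value $\g$. Sending $\s$ to the residue of $(\s a-a)/\varpi$ defines a non-trivial homomorphism $G(\g)\to\FF_p$, with kernel $\{\s\mid v(\s a-a)>\g\}$. So the number of conjugates in $B(\g)$ drops by a factor of exactly $p$ at each element of $S_K(a)$. Therefore $\#S_K(a)=n$.

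Since $v(a-K)$ has a maximum $\delta_1$, the $n$ ideals with least values $\g-\delta_1$, for $\g\in S_K(a)$, are distinct. Novacoski asks in the introduction of \cite{Nov1} whether some generator always makes this family of ideals equal to $\Ram(\mathcal E)$. The example shows that the answer is no.
\end{Example}

\end{document}
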